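\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,breaklinks]{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}

\title{A short existence proof for periodic motions of a harmonic oscillator
  in a viscous channel flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  An undamped mass-spring system is placed in a Navier-Stokes fluid that flows
  through an infinite channel at a given time-periodic rate. Mazzone and
  Mohebbi proved that, if the flow rate is small, the coupled system has a
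  time-periodic weak solution, whatever the period and the size of the external
  periodic forces. We give a short proof of this theorem under the same
  smallness condition. The periodic Galerkin approximations and their bounds
  come from the ordinary energy inequality, one equation integrated over a
  period, and Brouwer's theorem. The same estimate, together with the
  contraction principle, gives strong solutions for small and more regular
  data.
\end{abstract}

\section{Introduction}

A rigid body, held by a linear spring with no damping, moves along the axis of
an infinite channel filled with a viscous incompressible fluid. The flow rate
and the external forces have a common period $T$, which is allowed to be the
natural period of the spring. Mazzone and Mohebbi \cite{MM} proved that this
system has a $T$-periodic weak solution when the flow rate is small, and a
strong one when all the data are small and more regular. The purpose of this
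paper is to give a simpler proof of their existence theorem, which is
Theorem~\ref{thm:weak} below. The result on strong solutions is recovered in
Theorem~\ref{thm:strong}. No result of \cite{MM} is used.

The obstacle is that viscosity controls the velocities of the fluid and of the
body, but not the displacement $z$ of the spring. The energy inequality
therefore provides no invariant ball for the Poincar\'e map, and the classical
Galerkin argument \cite{Prouse} does not apply as it stands. In \cite{MM} the
Poincar\'e map is given up. A linearized periodic problem is solved at each
Galerkin level, the energy is modified by a cross term, and a differential
inequality is derived for the square root of the modified energy. Variants of
this inequality are then used to verify the boundedness, compactness and
continuity required by the Leray-Schauder theorem in a space of periodic
functions.

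None of these steps is needed. Let $U(t)$ be the state of the nonlinear
Galerkin system, measured in the energy norm. It is enough to bound those
trajectories whose increment $U(T)-U(0)$ points outward at $U(0)$. For them,
the ordinary energy inequality bounds the dissipation and also \emph{the
increment itself}, see \eqref{eq:defect}. Only one number is then left
uncontrolled, the mean value of $z$. Integrating one Galerkin equation over
$[0,T]$ bounds it in terms of the dissipation and the increment, see
\eqref{eq:mean}. The resulting estimate does two jobs: by Brouwer's theorem it
gives a fixed point of the Poincar\'e map, and, being independent of the
dimension, it allows the passage to the limit.

Two ingredients have close antecedents. For a spring-mounted body in a liquid
filling the exterior domain, Bonheure and Galdi \cite{BG} and Bonheure, Galdi
and Patriarca \cite{BGP} construct periodic weak solutions by means of invading
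domains, a mollified equation, a modified energy and an infinite-dimensional
Poincar\'e map. Once periodic solutions are available, \cite{BGP} bounds their
mean displacement with a time-independent test function, and \eqref{eq:mean} is
the same device. Next, for fluids interacting with plates and shells,
M\^indril\u{a} and Schwarzacher \cite{MS1,MS2} obtain a fixed point of a
Galerkin Poincar\'e map from an a priori bound rather than from an invariant
ball; see also \cite{M}. They control the elastic energy by testing with an
extension of the time-dependent displacement. What we add is the observation
that \eqref{eq:defect} makes the averaging argument available \emph{before}
periodicity is known, so that no second energy estimate is required. The
remaining tools are standard and are credited where they appear. We do not
treat the exterior problems of \cite{BG,BGP}.

\section{Formulation}

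Let $\Pi\subset\mathbb{R}^2$ be a bounded domain,
$\mathcal{C}=\mathbb{R}\times\Pi$ the channel, with axis $\V e_1$, and
$\Sigma=\partial\mathcal{C}$. In a frame that moves with the body, the body
occupies a fixed bounded domain $\mathcal{B}$ with $0\in\mathcal{B}$ and
$\overline{\mathcal{B}}\subset\mathcal{C}$, and the fluid occupies
$\Omega=\mathcal{C}\setminus\overline{\mathcal{B}}$. We assume that $\Omega$ is
a Lipschitz domain, and write $\Gamma=\partial\mathcal{B}$ and $\V n$ for the
unit normal on $\Gamma$ pointing into the fluid. Given a $T$-periodic flow rate
$\phi$ and $T$-periodic forces $\tilde{\V f}$, $\tilde g$, the problem is
\begin{equation}\label{eq:problem}
  \begin{aligned}
    &\partial_t\V u+(\V u-z'\V e_1)\cdot\nabla\V u
      =\frac1\rho\dv\V T(\V u,p)+\tilde{\V f},\qquad \dv\V u=0
      \quad\text{in }\Omega\times\mathbb{R},\\
    &mz''+kz=\int_\Gamma\V e_1\cdot\V T(\V u,p)\cdot\V n\,dS+\tilde g,\\
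    &\V u=z'\V e_1\ \text{ on }\Gamma,\qquad \V u=0\ \text{ on }\Sigma,\qquad
      \int_{\mathcal S}\V u\cdot\V n_s\,dS=\phi,\\
    &\V u(t+T)=\V u(t),\qquad z(t+T)=z(t).
  \end{aligned}
\end{equation}
Here $\V T(\V u,p)=-p\V I+2\mu\V D(\V u)$, where $\V D(\V u)$ is the symmetric
part of $\nabla\V u$; $\mathcal S$ is any section of the channel lying in the
fluid, with normal $\V n_s$; and a prime denotes a time derivative. The density
$\rho$, viscosity $\mu$, mass $m$ and stiffness $k$ are positive constants. We
set
\[
  \nu=\mu/\rho,\qquad M=m/\rho,\qquad K=k/\rho .
\]

\section{Function Spaces and Preliminaries}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and norm of
$L^2(\Omega)$. The spaces $L^r_T(X)$ and $W^{l,r}_T(X)$ consist of the
$T$-periodic functions in $L^r_{loc}(\mathbb{R};X)$ and
$W^{l,r}_{loc}(\mathbb{R};X)$, normed over one period; $X$ is omitted when
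$X=\mathbb{R}$. Constants $c$ depend only on $\Omega$, $T$ and the physical
parameters. Constants $C$ may also depend on the norms of the data.

Let $\D_0^\infty$ be the space of solenoidal fields
$\V\psi\in C_0^\infty(\Omega\cup\Gamma)$ that are equal on $\Gamma$ to a
constant multiple $\beta(\V\psi)\V e_1$ of $\V e_1$. Its closures in
$L^2(\Omega)$ and $W^{1,2}(\Omega)$ are $\D$ and $\D^1$. When extended to
$\mathcal{B}$ by $\beta(\V\psi)\V e_1$, a field $\V\psi\in\D^1$ becomes a
solenoidal element of $W_0^{1,2}(\mathcal{C})$. Hence, by the Poincar\'e and
Sobolev inequalities,
\begin{equation}\label{eq:poincare}
  \abs{\beta(\V\psi)}+\norm{\V\psi}_{L^r(\Omega)}\le c\norm{\nabla\V\psi},
  \qquad 2\le r\le6 .
\end{equation}
We norm $\D^1$ by $\norm{\nabla\V\psi}$, and denote its dual by $\D^{-1}$, with
norm $\norm{\cdot}_*$. On $\D^1$ we define
\[
  \langle\V v,\V\psi\rangle=(\V v,\V\psi)+M\beta(\V v)\beta(\V\psi),\qquad
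  b(\V w,\V v,\V\psi)=\big((\V w-\beta(\V w)\V e_1)\cdot\nabla\V v,\V\psi\big).
\]
The trilinear form $b$ is bounded by \eqref{eq:poincare}, and integration by
parts in $\mathcal{C}$ gives
\begin{equation}\label{eq:identities}
  b(\V w,\V v,\V v)=0,\qquad
  2(\V D(\V v),\V D(\V\psi))=(\nabla\V v,\nabla\V\psi).
\end{equation}

Take $\xi\in C_0^\infty(\mathcal{C})$ with $\xi=1$ near
$\overline{\mathcal{B}}$, and put $\V\psi_1=\curl(\xi x_2\V e_3)$. Then
$\V\psi_1\in\D_0^\infty$ and $\beta(\V\psi_1)=1$. Complete $\V\psi_1$ to a
linearly independent sequence $\{\V\psi_i\}\subset\D_0^\infty$ whose span is
dense in $\D^1$, and let $S_n=\mathrm{span}\{\V\psi_1,\dots,\V\psi_n\}$. As in
Hopf's work \cite{Hopf}, compactness will come from an inequality of Friedrichs
type.

\begin{lem}\label{lem:friedrichs}
  For every bounded open $\Omega'\subset\Omega$ and $\delta>0$ there is an
  integer $\ell$ such that, for all $\V w\in\D^1$,
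  \[
    \norm{\V w-\beta(\V w)\V e_1}_{L^2(\Omega')}^2\le
    \delta\norm{\nabla\V w}^2+\ell\sum_{i=1}^{\ell}\langle\V w,\V\psi_i\rangle^2 .
  \]
\end{lem}
\begin{proof}
  Otherwise, for each $\ell$ the inequality fails for some $\V w_\ell$ with
  $\norm{\nabla\V w_\ell}=1$. The left sides are bounded, so
  $\langle\V w_\ell,\V\psi_i\rangle\to0$ for every $i$. By density, any weak
  limit point $\V w$ in $\D^1$ satisfies $\langle\V w,\V w\rangle=0$. Thus
  $\V w_\ell\rightharpoonup0$, and by Rellich's theorem the left sides tend to
  $0$, although they exceed $\delta$.
\end{proof}

\section{Re-formulation}

As in \cite{MM}, we subtract from $\V u$ a flux carrier that agrees, away from
the body, with the time-periodic Poiseuille flow. Let $X_0=\diam\mathcal{B}+1$
and divide $\Omega$ into the cells
\[
  \Omega_j=\{\V x\in\Omega:\abs{x_1-2jX_0}<X_0\},\qquad j\in\mathbb{Z}.
\]
The cells with $j\ne0$ are translates of one another. The next lemma is due to
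Beir\~ao da Veiga \cite{BdV} (see also \cite{GR}). We include a construction so
as to cover Lipschitz cross-sections.

\begin{lem}\label{lem:carrier}
  For each $\phi\in W^{1,2}_T$ there is $\V V\in L^2_T(W^{2,2}_{loc}(\Omega))$
  such that
  \begin{enumerate}
  \item[(i)] $\dv\V V=0$, $\V V=0$ on $\Gamma\cup\Sigma$, and $\V V$ has flow
    rate $\phi$;
  \item[(ii)] $\V V=\chi(x_2,x_3,t)\V e_1$ for $\abs{x_1}\ge X_0$, where
    $\partial_t\chi-\nu\Delta\chi=q(t)$ is constant on $\Pi$;
  \item[(iii)] $\norm{\partial_t\V V}_{L^2_T(L^2(\Omega_j))}
    +\norm{\V V}_{L^\infty_T(W^{1,2}(\Omega_j))}\le c\norm{\phi}_{W^{1,2}_T}$
    for all $j$.
  \end{enumerate}
  The map $\phi\mapsto\V V$ is linear and commutes with translations in time.
  If $\Pi$ is of class $C^2$, the bound in (iii) also holds for
  $\norm{\V V}_{L^2_T(W^{2,2}(\Omega_j))}$.
\end{lem}
\begin{proof}
  Choose $\sigma\in C_0^\infty(\Pi)$ with integral $1$ and with support
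  disjoint from the projection of $\overline{\mathcal{B}}$ on $\Pi$. Let $H$ be
  the space of functions in $L^2(\Pi)$ with mean zero, and let $A$ be the
  positive definite self-adjoint operator in $H$ given by the form
  $\nu\int_\Pi\abs{\nabla w}^2$ on $Y=H\cap W_0^{1,2}(\Pi)$. Let $h$ be the
  projection of $\nu\phi\Delta\sigma-\phi'\sigma$ on $H$. Fourier series in $t$
  give a unique periodic solution of $w'+Aw=h$, with
  \[
    \norm{w'}^2_{L^2_T(H)}+\norm{Aw}^2_{L^2_T(H)}=\norm{h}^2_{L^2_T(H)}
    \le c\norm{\phi}^2_{W^{1,2}_T}.
  \]
  Since $\frac{d}{dt}(Aw,w)_H=2(Aw,w')_H$, this also bounds $w$ in
  $L^\infty_T(Y)$. Put $\chi=\phi\sigma+w$. Then $\partial_t\chi-\nu\Delta\chi$
  annihilates the test functions with mean zero, so it is a constant $q(t)$.
  Testing with $\sigma$ bounds $q$ in $L^2_T$. Elliptic regularity now bounds
  $\chi$ in $L^2_T(W^{2,2}_{loc}(\Pi))$, and in $L^2_T(W^{2,2}(\Pi))$ if $\Pi$
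  is of class $C^2$.

  Bogovski\u{\i}'s operator $\mathsf B$ is a linear right inverse of the
  divergence on $\Pi$, bounded from $H$ to $W_0^{1,2}(\Pi)$ and from $Y$ to
  $W_0^{2,2}(\Pi)$ \cite[Section III.3]{Galdi}. Take
  $\zeta\in C_0^\infty(-X_0,X_0)$ with $\zeta(x_1)=1$ for
  $\abs{x_1}\le X_0-\frac12$, and set
  \[
    \V V=(\chi-\zeta w)\V e_1+\frac{d\zeta}{dx_1}\,(0,\mathsf Bw).
  \]
  This field is solenoidal, has flow rate $\phi$, and equals
  $\phi\sigma\V e_1=0$ near $\overline{\mathcal{B}}$. Its other properties are
  inherited from $\chi$ and $w$.
\end{proof}

Substituting $\V u=\V v+\V V$ in \eqref{eq:problem} and testing with
$\V\psi\in\D_0^\infty$ produces two time-dependent forms,
\begin{align*}
  d(\V v,\V\psi)&=(\V V\cdot\nabla\V v,\V\psi)
    +\big((\V v-\beta(\V v)\V e_1)\cdot\nabla\V V,\V\psi\big),\\
  F\V\psi&=(\tilde{\V f}-\partial_t\V V-\V V\cdot\nabla\V V,\V\psi)
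    -\nu(\nabla\V V,\nabla\V\psi)+\tilde g\,\beta(\V\psi)/\rho .
\end{align*}

\begin{lem}\label{lem:forms}
  Let $\V V$ satisfy (i)--(iii), $\tilde{\V f}\in L^2_T(L^2(\Omega))$ and
  $\tilde g\in L^2_T$. Then $F\in L^2_T(\D^{-1})$ and
  $\abs{d(\V v,\V\psi)}\le
  c\norm{\phi}_{W^{1,2}_T}\norm{\nabla\V v}\norm{\nabla\V\psi}$. In particular,
  there is a constant $c_q$, independent of $\phi$, such that
  \begin{equation}\label{eq:cq}
    \abs{d(\V\psi,\V\psi)}
    =\abs{((\V\psi-\beta(\V\psi)\V e_1)\cdot\nabla\V V,\V\psi)}
    \le c_q\norm{\phi}_{W^{1,2}_T}\norm{\nabla\V\psi}^2,\qquad\V\psi\in\D^1 .
  \end{equation}
\end{lem}
\begin{proof}
  The embedding $W^{1,2}(\Omega_j)\subset L^4(\Omega_j)$ and (iii) give
  \[
    \int_{\Omega_j}(\abs{\V V}\abs{\nabla\V v}+\abs{\V v}\abs{\nabla\V V})
    \abs{\V\psi}\,dx\le c\norm{\phi}_{W^{1,2}_T}
    \norm{\V v}_{W^{1,2}(\Omega_j)}\norm{\V\psi}_{W^{1,2}(\Omega_j)} .
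  \]
  Sum over $j$ and use \eqref{eq:poincare}. The remaining term
  $\beta(\V v)(\partial_1\V V,\V\psi)$ is an integral over $\Omega_0$ only, so
  the bound on $d$ follows. The equality in \eqref{eq:cq} holds because
  $(\V V\cdot\nabla\V\psi,\V\psi)=0$.

  Extend $\V V$ by zero to $\mathcal{B}$ and write $\V V=\chi\V e_1+\V W$ in
  $\mathcal{C}$. By (ii), the contribution of $\chi\V e_1$ to the terms of
  $F\V\psi$ that are linear in $\V V$ is
  $-q\int_{\mathcal{C}}\V\psi\cdot\nabla x_1\,dx=0$. Therefore
  \begin{equation}\label{eq:F}
    F\V\psi=(\tilde{\V f}-\V V\cdot\nabla\V V,\V\psi)
    +\frac{\tilde g}{\rho}\beta(\V\psi)
    -\int_{\mathcal{C}}(\partial_t\V W\cdot\V\psi+\nu\nabla\V W:\nabla\V\psi)\,dx .
  \end{equation}
  Both $\V W$ and $\V V\cdot\nabla\V V$ vanish for $\abs{x_1}>X_0$, so
  $F\in L^2_T(\D^{-1})$ by \eqref{eq:poincare} and (iii) with $j=0,1$.
\end{proof}

Define $\N(\V v)=\N(t,\V v)\in\D^{-1}$ by
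\[
  \N(\V v)\V\psi=F\V\psi-\nu(\nabla\V v,\nabla\V\psi)
  -b(\V v,\V v,\V\psi)-d(\V v,\V\psi).
\]
Problem \eqref{eq:problem} then becomes the search for a periodic solution of
\begin{equation}\label{eq:system}
  \frac{d}{dt}\langle\V v,\V\psi\rangle+Kz\,\beta(\V\psi)=\N(\V v)\V\psi,
  \qquad z'=\beta(\V v).
\end{equation}

\section{Weak Solutions}\label{sec:weak}

In this section $\V V\in L^2_T(W^{2,2}_{loc}(\Omega))$ is any field satisfying
(i)--(iii), and $c_q$ is any constant for which \eqref{eq:cq} holds. In
particular, one may take the carrier and the constant used in \cite{MM}.

\begin{dfn}
  The pair $(\V u,z)$, with $\V u=\V v+\V V$, is a $T$-periodic weak solution
  of \eqref{eq:problem} if $\V v\in L^\infty_T(\D)\cap L^2_T(\D^1)$,
  $z\in W^{1,2}_T$, $z'=\beta(\V v)$ almost everywhere, and
  \begin{equation}\label{eq:weak}
    \int_0^T\Big\{\langle\V v,\V\psi\rangle\eta'
    +\big(\N(\V v)\V\psi-Kz\,\beta(\V\psi)\big)\eta\Big\}\,dt=0
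  \end{equation}
  for all $\V\psi\in\D_0^\infty$ and all smooth $T$-periodic functions $\eta$.
\end{dfn}

\begin{rmk}
  This is Definition 1 of \cite{MM} in shorter notation. The forcing term
  $(\V f,\V\psi)+\beta g/\rho$ of that paper equals $F\V\psi$ after an
  integration by parts. Its requirement that $(\V v-z'\V e_1,\nabla\theta)=0$
  for $\theta\in C_0^\infty(\Omega\cup\Gamma)$ is equivalent to
  $z'=\beta(\V v)$, because the left side equals
  $(z'-\beta(\V v))\int_\Gamma\theta n_1\,dS$. Our viscous term is
  $2\nu(\V D(\V v),\V D(\V\psi))$, by \eqref{eq:identities}. The factor $2$
  comes from the stress tensor and appears in the Galerkin system of \cite{MM},
  although it is missing from the printed definition.
\end{rmk}

\begin{thm}[Mazzone and Mohebbi]\label{thm:weak}
  Let $T>0$ be arbitrary, and let $\phi\in W^{1,2}_T$ satisfy
  \begin{equation}\label{eq:small}
    \norm{\phi}_{W^{1,2}_T}<\frac{\mu}{\rho c_q}.
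  \end{equation}
  Then \eqref{eq:problem} has a $T$-periodic weak solution for every
  $\tilde{\V f}\in L^2_T(L^2(\Omega))$ and every $\tilde g\in L^2_T$.
\end{thm}

\begin{proof}
  By \eqref{eq:small}, $\gamma=\nu-c_q\norm{\phi}_{W^{1,2}_T}$ is positive.
  From \eqref{eq:identities}, Lemma~\ref{lem:forms} and Young's inequality,
  \begin{equation}\label{eq:N}
    2\N(\V v)\V v\le\frac1\gamma\norm{F}_*^2-\gamma\norm{\nabla\V v}^2,\qquad
    \norm{\N(\V v)}_*\le\norm{F}_*+C(1+\norm{\nabla\V v}^2).
  \end{equation}
  The $n$-th Galerkin system is \eqref{eq:system} with $\V v(t)$ and $\V\psi$
  in $S_n$. It is an ordinary differential equation for $U=(\V v,z)$ in
  $S_n\times\mathbb{R}$, which we equip with the Euclidean norm
  \[
    \abs{U}^2=\langle\V v,\V v\rangle+Kz^2
  \]
  and the associated scalar product $[\cdot,\cdot]$. Its right side is a
  quadratic polynomial in $U$ with coefficients integrable in $t$, so the
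  initial value problem is locally well posed. The choice $\V\psi=\V v(t)$
  gives $\frac{d}{dt}\abs{U}^2=2\N(\V v)\V v$. Hence, with
  $\Lambda=\gamma^{-1}\int_0^T\norm{F}_*^2\,dt$,
  \begin{equation}\label{eq:energy}
    \abs{U(t)}^2+\gamma\int_s^t\norm{\nabla\V v}^2\,d\tau
    \le\abs{U(s)}^2+\Lambda,\qquad 0\le s\le t\le T .
  \end{equation}
  Thus every solution exists on $[0,T]$, and the Poincar\'e map
  $P:U(0)\mapsto U(T)$ is continuous on $S_n\times\mathbb{R}$.

  \medskip\noindent\textit{Step 1: The a priori bound.}
  We claim that there is $R>0$, independent of $n$, such that for every
  Galerkin solution
  \begin{equation}\label{eq:claim}
    [U(T)-U(0),U(0)]\ge0\quad\Longrightarrow\quad\max_{[0,T]}\abs{U}<R .
  \end{equation}
  The hypothesis is equivalent to
  $\abs{U(T)-U(0)}^2\le\abs{U(T)}^2-\abs{U(0)}^2$. So
  $\abs{U(0)}\le\abs{U(T)}$ and, by \eqref{eq:energy},
  \begin{equation}\label{eq:defect}
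    \abs{U(T)-U(0)}^2+\gamma\int_0^T\norm{\nabla\V v}^2\,dt\le\Lambda .
  \end{equation}
  Take $\V\psi=\V\psi_1$ in \eqref{eq:system} and integrate:
  \begin{equation}\label{eq:mean}
    K\int_0^Tz\,dt=\int_0^T\N(\V v)\V\psi_1\,dt
    -\langle\V v(T)-\V v(0),\V\psi_1\rangle .
  \end{equation}
  The right side is bounded, independently of $n$, by \eqref{eq:N} and
  \eqref{eq:defect}. Since $\abs{z'}=\abs{\beta(\V v)}\le c\norm{\nabla\V v}$,
  it follows that
  \[
    \max_{[0,T]}\abs{z}\le\frac1T\Big|\int_0^Tz\,dt\Big|+\int_0^T\abs{z'}\,dt\le C .
  \]
  By \eqref{eq:defect} there is $s\in[0,T]$ with
  $\norm{\nabla\V v(s)}^2\le\Lambda/(\gamma T)$, and then $\abs{U(s)}\le C$ by
  \eqref{eq:poincare}. Using \eqref{eq:energy} twice, we get for every
  $t\in[0,T]$
  \[
    \abs{U(t)}^2\le\abs{U(0)}^2+\Lambda\le\abs{U(T)}^2+\Lambda
    \le\abs{U(s)}^2+2\Lambda\le C^2+2\Lambda ,
  \]
  which proves \eqref{eq:claim}.

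  \medskip\noindent\textit{Step 2: Periodic Galerkin solutions.}
  By Brouwer's theorem, the map
  \[
    U_0\longmapsto\frac{P(U_0)}{\max\{1,\abs{P(U_0)}/R\}}
  \]
  has a fixed point $U_0$ in the closed ball of radius $R$. Thus
  $P(U_0)=\lambda U_0$ with $\lambda\ge1$, and $\lambda>1$ is possible only if
  $\abs{U_0}=R$. The solution starting at $U_0$ satisfies the hypothesis of
  \eqref{eq:claim}, so $\abs{U_0}<R$ and $\lambda=1$. This solution is therefore
  $T$-periodic. We call it $(\V v_n,z_n)$.

  \medskip\noindent\textit{Step 3: The limit.}
  By \eqref{eq:claim} and \eqref{eq:defect}, along a subsequence
  $\V v_n\to\V v$ weakly in $L^2_T(\D^1)$ and weakly-$*$ in $L^\infty_T(\D)$,
  and $z_n\to z$ weakly in $W^{1,2}_T$. The linear relation $z'=\beta(\V v)$
  persists. Fix $i$. By \eqref{eq:system} and \eqref{eq:N}, the functions
  $\langle\V v_n,\V\psi_i\rangle$, $n\ge i$, are bounded in $W^{1,1}(0,T)$,
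  which embeds compactly in $L^2(0,T)$. So they converge in $L^2(0,T)$ to their
  weak limit $\langle\V v,\V\psi_i\rangle$. Apply Lemma~\ref{lem:friedrichs} to
  $\V v_n-\V v$, integrate in time, and let $n\to\infty$ and then $\delta\to0$.
  This gives, for every bounded open $\Omega'\subset\Omega$,
  \[
    \V v_n-\beta(\V v_n)\V e_1\longrightarrow\V v-\beta(\V v)\V e_1
    \quad\text{strongly in }L^2_T(L^2(\Omega')).
  \]
  For $n\ge i$ the pair $(\V v_n,z_n)$ satisfies \eqref{eq:weak} with
  $\V\psi=\V\psi_i$. The linear terms pass to the limit by weak convergence.
  So does the term $b(\V v_n,\V v_n,\V\psi_i)$, which pairs a strongly and a
  weakly convergent factor with a bounded field of bounded support. Hence
  $(\V v,z)$ satisfies \eqref{eq:weak} for every $\V\psi_i$. Since
  $\N(\V v)\in L^1_T(\D^{-1})$, the identity extends by density to all
  $\V\psi\in\D^1$.
\end{proof}

\begin{rmk}
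  The further properties of the weak solution recorded in \cite{MM} follow at
  once. By lower semicontinuity,
  \[
    \gamma\norm{\V v}_{L^2_T(\D^1)}\le\norm{F}_{L^2_T(\D^{-1})},\qquad
    \norm{\V v}^2+M\abs{z'}^2+Kz^2\le R^2\quad\text{a.e.},
  \]
  so that $z\in W^{1,\infty}_T$. Also $\V v\in L^2_T(L^3(\Omega))$ by
  \eqref{eq:poincare}. By dominated convergence, the norm of $\V u-\chi\V e_1$
  in $L^2_T(L^3(\Omega\cap\{\abs{x_1}>X\}))$ tends to zero as $X\to\infty$.
\end{rmk}

\section{Strong Solutions}

From now on $\V V$ is the carrier of Lemma~\ref{lem:carrier}, and we measure
the data by
\[
  \epsilon=\norm{\phi}_{W^{2,2}_T}
  +\norm{\tilde{\V f}}_{W^{1,2}_T(L^2(\Omega))}+\norm{\tilde g}_{W^{1,2}_T}.
\]
This asks for less regularity than \cite{MM}, where $\phi\in W^{3,2}_T$ and the
forces are Lipschitz in time. Here, as there, the smallness threshold involves
constants that are not computed.

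\begin{lem}\label{lem:time}
  There is $\epsilon_0>0$, depending only on $\Omega$, $T$ and the physical
  parameters, such that for $\epsilon\le\epsilon_0$ the solution constructed in
  Theorem~\ref{thm:weak} satisfies
  \[
    \V v\in W^{1,\infty}_T(\D)\cap W^{1,2}_T(\D^1),\qquad z\in W^{2,\infty}_T .
  \]
\end{lem}
\begin{proof}
  We may assume that $\epsilon\le1$ and $\gamma\ge\nu/2$. Put
  $\mathcal X=W^{1,2}_T(\D^1)$ and $\mathcal Y=W^{1,2}_T(\D^{-1})$. Given
  $G\in L^2_T(\D^{-1})$, consider the linear Galerkin system in which
  $\N(\V v)\V\psi$ is replaced by $G\V\psi-\nu(\nabla\V v,\nabla\V\psi)$. Then
  \eqref{eq:N} holds with $G$, $\nu$ in place of $F$, $\gamma$. Steps 1 and 2
  give a periodic solution $U=(\V v,z)$, with bounds that are uniform in $n$
  and in $G$ of norm at most $1$. It is unique: if $G=0$, then \eqref{eq:defect}
  gives $\V v=0$, and the equation for $\V\psi_1$ gives $z=0$. So $G\mapsto U$
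  is linear and commutes with translations in time, and
  \[
    \max\abs{U}+\norm{\V v}_{L^2_T(\D^1)}\le c\norm{G}_{L^2_T(\D^{-1})}.
  \]
  Write $\V v=L_nG$. Applying this bound to difference quotients in time, we
  obtain
  \begin{equation}\label{eq:linear}
    \norm{U'}_{L^\infty_T}+\norm{L_nG}_{\mathcal X}\le c\norm{G}_{\mathcal Y}.
  \end{equation}

  Now let $G(\V v)=F-d(\V v,\cdot)-b(\V v,\V v,\cdot)$. Since $\partial_t\V V$
  is the carrier of $\phi'$, the estimates in the proof of
  Lemma~\ref{lem:forms} apply also to the time derivatives of $d$ and $F$.
  Together with the product rule and the embedding
  $\mathcal X\subset L^\infty_T(\D^1)$, they give
  \[
    \norm{G(0)}_{\mathcal Y}\le c\epsilon,\qquad
    \norm{G(\V v)-G(\V w)}_{\mathcal Y}\le
    c(\epsilon+\norm{\V v}_{\mathcal X}+\norm{\V w}_{\mathcal X})
    \norm{\V v-\V w}_{\mathcal X}.
  \]
  By \eqref{eq:linear}, $L_n\circ G$ satisfies the same inequalities in
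  $\mathcal X$, with a constant $c_1$ independent of $n$. If
  $c_1(1+4c_1)\epsilon\le\frac12$, it is a contraction of the ball of radius
  $2c_1\epsilon$ in $\mathcal X$. Its fixed point gives a periodic solution
  $\hat U_n=(\hat{\V v}_n,\hat z_n)$ of the nonlinear Galerkin system, with
  \begin{equation}\label{eq:strongBound}
    \norm{\hat U_n'}_{L^\infty_T}+\norm{\hat{\V v}_n}_{\mathcal X}\le c\epsilon .
  \end{equation}

  This is the solution found in Step 2. Indeed, subtract the two systems, test
  with $\V w=\V v_n-\hat{\V v}_n$ and integrate over a period:
  \[
    \gamma\int_0^T\norm{\nabla\V w}^2\,dt\le
    \int_0^T\abs{b(\V w,\hat{\V v}_n,\V w)}\,dt\le
    c\epsilon\int_0^T\norm{\nabla\V w}^2\,dt .
  \]
  For small $\epsilon$ we get $\V w=0$, and the equation for $\V\psi_1$ gives
  $z_n=\hat z_n$. Hence \eqref{eq:strongBound} bounds $\V v_n$ in $\mathcal X$,
  $\V v_n'$ in $L^\infty_T(\D)$ and $z_n''=\beta(\V v_n')$ in $L^\infty_T$, and
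  these bounds pass to the limit.
\end{proof}

\begin{thm}\label{thm:strong}
  If $\epsilon\le\epsilon_0$ and $\Omega$ is of class $C^2$, then also
  $\V v\in L^\infty_T(W^{2,2}(\Omega))$, and there is a pressure $p$ for which
  \eqref{eq:problem} holds almost everywhere.
\end{thm}
\begin{proof}
  We carry out, cell by cell, the usual bootstrap \cite[Chapter III]{Temam},
  which is also the route indicated in \cite{MM}. By \eqref{eq:weak},
  \eqref{eq:F} and Lemma~\ref{lem:time}, for almost every $t$ the field
  $\V v(t)$ is a weak solution of the Stokes problem
  \[
    -\nu\Delta\V v+\nabla\pi=\V h-\V v\cdot\nabla\V v,\qquad\dv\V v=0,\qquad
    \V v|_\Gamma=z'\V e_1,\qquad\V v|_\Sigma=0,
  \]
  where
  \[
    \V h=\tilde{\V f}-\partial_t(\V v+\V W)+\nu\Delta\V W
    -\V V\cdot\nabla(\V v+\V V)-\V v\cdot\nabla\V V+z'\partial_1(\V v+\V V).
  \]
  Lemma~\ref{lem:carrier}, applied to $\phi$ and $\phi'$, bounds $\V V$ in
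  $L^\infty_T(W^{2,2}(\Omega_j))$ and $\partial_t\V V$ in
  $L^\infty_T(L^2(\Omega_j))$, uniformly in $j$. The fields $\V W$,
  $\V V\cdot\nabla\V V$ and $\partial_1\V V$ vanish for $\abs{x_1}>X_0$. With
  Lemma~\ref{lem:time}, this gives $\V h\in L^\infty_T(L^2(\Omega))$.

  Let $\Omega_j^*=\{\V x\in\Omega:\abs{x_1-2jX_0}<X_0+\frac12\}$ and
  $r\in\{3/2,2\}$. The interior and boundary regularity theorems for the steady
  Stokes system \cite[Sections IV.4 and IV.5]{Galdi} state that
  $\V v\in W^{2,r}(\Omega_j)$ whenever the right side is in $L^r(\Omega_j^*)$,
  and give
  \begin{equation}\label{eq:stokes}
    \norm{\V v}_{W^{2,r}(\Omega_j)}\le
    c\big(\norm{\V h-\V v\cdot\nabla\V v}_{L^r(\Omega_j^*)}
    +\norm{\V v}_{W^{1,2}(\Omega_j^*)}\big).
  \end{equation}
  Two terms of the cited estimates have been absorbed here. The pressure,
  normalized to have mean zero on $\Omega_j^*$, is controlled by
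  $\norm{\pi}_{L^2}\le c\norm{\nabla\pi}_{W^{-1,2}}$ and
  $L^r\subset W^{-1,2}$. The boundary value $z'\V e_1$, present only for $j=0$,
  is controlled by the trace inequality. By translation invariance, $c$ does
  not depend on $j$.

  Since $\V v\in L^\infty_T(\D^1)$ and
  $\norm{\V v\cdot\nabla\V v}_{L^{3/2}(\Omega)}\le c\norm{\nabla\V v}^2$, the
  case $r=3/2$ and the embedding $W^{1,3/2}\subset L^3$ bound
  $\norm{\nabla\V v}_{L^3(\Omega_j)}$ uniformly in $j$ and $t$. Consequently
  \[
    \norm{\V v\cdot\nabla\V v}_{L^2(\Omega_j^*)}\le
    \norm{\V v}_{L^6(\Omega_j^*)}\norm{\nabla\V v}_{L^3(\Omega_j^*)}
    \le C\norm{\V v}_{W^{1,2}(\Omega_j^*)}.
  \]
  Squaring \eqref{eq:stokes} with $r=2$ and summing over $j$, we obtain
  $\V v\in L^\infty_T(W^{2,2}(\Omega))$. The fluid equation in
  \eqref{eq:problem} now holds almost everywhere with $p=\rho(\pi-qx_1)$.
  Multiplying it by $\V\psi_1$, integrating by parts and comparing with
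  \eqref{eq:system} gives the equation of the body.
\end{proof}

\end{document}
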